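\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\lt}[1]{\mathtt{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{The limits of edit distance in compressed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance of two run-length encoded strings can be computed in time nearly quadratic in the number of runs. We show that each of three basic extensions makes the problem NP-complete: letting runs repeat words of constant length, using affine gap costs with a fixed substitution matrix such as BLOSUM62, and comparing three strings. For the first two we give a polynomial time algorithm whose additive error is linear in the number of runs, however long the strings are. For three strings of total length $N$, even additive error $N^{1-\epsilon}$ is NP-hard.
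\end{abstract}

\section{Introduction}

The edit distance of two strings is the least number of insertions, deletions and substitutions that turn one into the other. When the strings are stored in compressed form, we would like to compute it in time polynomial in the compressed size. Such an algorithm is called \emph{fully compressed}. For general grammar compression this is too much to ask. Already subsequence testing is PP-hard~\cite{LL06}. Moreover, for grammars of size $n$ generating strings of length $N$, both the longest common subsequence (LCS) and the edit distance need $(nN)^{1-o(1)}$ time under the strong exponential time hypothesis (SETH)~\cite{ABBK17,GKLS22}.

Run-length encoding (RLE) is the notable exception. For strings with $m\le n$ runs, Apostolico, Landau and Skiena computed the LCS in $\Oh(mn\log(mn))$ time in 1999~\cite{ALS99}. Chen and Chao found the first fully compressed algorithm for edit distance in 2013, with running time $\Oh(mn^2)$~\cite{CC13}. Clifford, Gawrychowski, Kociumaka, Martin and Uzna\'nski reduced this to a near optimal $\Oh(mn\log(mn))$ in 2019~\cite{CGKMU19}. A similar bound has since been obtained for dynamic time warping~\cite{BGMW24}.

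It is natural to ask how far this exception extends, and biological sequence comparison suggests three directions. First, genomes contain \emph{tandem repeats} such as $(\lt{CAG})^r$, in which a short word takes the place of a single letter. Gaevoy, Zolotov and Tiskin~\cite{GZT25} gave a fully compressed LCS algorithm for the case where each string is one such repeat. Second, alignments are usually scored with \emph{affine gap costs}. Kim, Amir, Landau and Park~\cite{KALP08} treated these for RLE strings, but their running time is linear in the uncompressed length. Third, one often compares \emph{more than two} strings. To our knowledge, neither a general fully compressed algorithm nor NP-hardness was known in any of the three settings.

In this paper we show that all three are NP-complete. A \emph{repeat encoding of width $p$} is an expression $u_1^{r_1}\cdots u_m^{r_m}$ with $1\le |u_i|\le p$ and the exponents written in binary. Width $1$ is RLE. Throughout, $N$ is the total uncompressed length, and NP-completeness refers to comparing the optimum with a given threshold.

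\begin{theorem}\label{thm:repeats}
Over a fixed alphabet, LCS is NP-complete for two repeat encodings of width $5$, and edit distance is NP-complete for two repeat encodings of width $35$.
\end{theorem}

Hardness therefore needs neither nested grammar rules nor long periods. For the second result, let $w(a,b)$ be the cost of aligning $a$ with $b$, and let a gap of length $\ell$ cost $o+e\ell$.

\begin{theorem}\label{thm:affine}
Fix integer costs for which there are letters $\lt a,\lt g,\lt h,\lt c$, not necessarily distinct, with
\[
w(\lt a,\lt g)<w(\lt a,\lt h)<w(\lt a,\lt c),\qquad w(\lt a,\lt h)<2e,\qquad w(\lt a,\lt h)-w(\lt a,\lt g)<o .
\]
Then optimal alignment of two RLE strings is NP-complete, even if one string is a single run. Under SETH, it cannot be solved in $N^{1-\epsilon}(m+n)^{\Oh(1)}$ time for any $\epsilon>0$.
\end{theorem}

The conditions hold for DNA with match, transition and transversion costs $0,1,2$ and gap cost $2+\ell$. They also hold for negated BLOSUM62 scores with gap cost $11+\ell$, on taking $(\lt a,\lt g,\lt h,\lt c)=(\lt A,\lt A,\lt G,\lt R)$. For the third result, the \emph{median distance} of $X,Y,Z$ is $\min_M\,(\ED(M,X)+\ED(M,Y)+\ED(M,Z))$, where $\ED$ is the ordinary edit distance.

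\begin{theorem}\label{thm:three}
The median distance of three RLE strings over five letters is NP-complete. For every $\epsilon>0$, it is NP-hard to approximate with additive error $N^{1-\epsilon}$.
\end{theorem}

For two strings, on the other hand, the hardness is confined to the last few bits of the answer.

\begin{theorem}\label{thm:algorithm}
Fix any substitution costs and affine gap costs. Given two repeat encodings of width $p$ with $m$ and $n$ repeats, the optimal alignment cost can be computed with additive error $\Oh((m+n)p^2)$ in time polynomial in $m$, $n$, $p$ and $\log N$. For edit distance over unbounded alphabets, additive error $(m+n)^{1-\epsilon}$ is NP-hard for every $\epsilon>0$, already at width $35$.
\end{theorem}

These results do not give a full classification. We leave open the widths between $1$ and those of Theorem~\ref{thm:repeats}, and also affine gaps with a single mismatch cost when all penalties are constants. If the penalties are part of the input, the latter problem is NP-hard as well (Section~\ref{sec:affine}).

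\section{Previous Work and Preliminaries}\label{sec:prelim}

An alignment is a sequence of columns. Each column either pairs a letter of $X$ with a letter of $Y$ or leaves one letter unaligned. A \emph{gap} is a maximal sequence of consecutive columns leaving letters of the same string unaligned. Unless stated otherwise, the costs $w$, $o$ and $e$ are integers bounded by a constant, with $o,e\ge0$. We write $d(X,Y)$ for the least cost of an alignment. With $o=0$, $e=1$ and free matches, mismatch cost $1$ gives $\ED(X,Y)$ and mismatch cost $2$ gives $|X|+|Y|-2\,\LCS(X,Y)$.

\begin{observation}\label{obs:basic}
Inserting or deleting one letter changes $d$ by $\Oh(1)$. Concatenating two alignments does not increase their total cost, and cutting an alignment in two increases it by at most $o$.
\end{observation}

As in~\cite{CC13,CGKMU19}, we view an alignment as a path going down and right through the dynamic programming table, and we divide the table into \emph{blocks}, one for each pair of repeats. Our blocks are closed rectangles. The left and top sides form the \emph{input border}, and the bottom and right sides form the \emph{output border}. A \emph{staircase} is a sequence of blocks that starts at the top left and moves one block right or down at each step. Cutting an alignment where it first meets each dividing line splits it along a staircase of $m+n-1$ blocks.

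The \emph{phase graph} of a block with words $u$ and $v$ has a vertex for every triple consisting of a position modulo $|u|$, a position modulo $|v|$ and the type of the previous column. Each vertex has three outgoing edges, with displacements $(1,0)$, $(0,1)$ and $(1,1)$, and each edge carries the cost of the corresponding column. A walk spells an alignment of factors of $u^\infty$ and $v^\infty$. The walk and the alignment have the same cost, except that the walk may save the opening charge of its first column.

All our decision problems are in NP. For two strings, a certificate gives the staircase, the endpoints of the walk in each block and the number of times each edge is used. It can be checked by Euler's theorem. For three RLE strings it is enough to give the triples of runs visited and the number of columns of each type in each triple.

The RLE algorithms succeed because the values along a border form a piecewise linear function with few pieces. This fails at once for wider repeats: the LCS of $\lt a^r$ and the length-$j$ prefix of $(\lt{ab})^r$ is $\lceil j/2\rceil$. One could try to store such functions together with their periods. However, successive blocks can stretch a border by factors of $2$ and $3$, and we will see that the resulting patterns can encode an NP-hard problem.

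All our reductions start from \textsc{Subset Sum}: given $x_1,\dots,x_s$ and $\tau$, decide whether some subset sums to $\tau$. We put $A=\sum_i x_i$ and assume $1\le x_i\le\tau\le A$. Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS19} proved that under SETH, for every $\epsilon>0$ there is a $\delta>0$ such that this problem has no $\Oh(\tau^{1-\epsilon}2^{\delta s})$ time algorithm.

Section~\ref{sec:repeats} passes through an integer program shaped like a path. The closest earlier result is due to Bria\'nski et al.~\cite{BLPPR25}, who proved NP-hardness for programs with coefficients at most $8$ in which each variable occurs in two consecutive constraints. We need a more restricted form and give a direct proof. Section~\ref{sec:algorithm} draws on two known ideas. One is that a periodic metric stays within bounded distance of a norm~\cite{Bur92}. The other is to bound the complexity of a distance function by using the fact that optimal paths do not cross, as is done for weighted regions~\cite{MP91} and continuous dynamic time warping~\cite{BNW22}.

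\section{Simulating Arithmetic with Tandem Repeats}\label{sec:repeats}

In this section we prove Theorem~\ref{thm:repeats}. We first encode \textsc{Subset Sum} in a program with one register, then turn the program into a chain of equations, and finally turn the chain into two strings.

\subsection{Register Programs}

A \emph{program} is a list of instructions acting on one integer register:
\begin{itemize}
\item $\op{add}(c)$ adds an integer $c$, which is written in binary.
\item $\op{guess}$ adds $0$ or $1$, nondeterministically.
\item $\op{mul}(r)$ multiplies by $r\in\{2,3\}$.
\item $\op{div}(r)$ divides by $r\in\{2,3\}$, and fails unless the division is exact.
\end{itemize}

\begin{lemma}\label{lem:program}
It is NP-hard to decide whether a program can take $0$ to $0$ without failing.
\end{lemma}

\begin{proof}
We use three macros. The macro $\op{range}(c,c')$ adds any integer between $c$ and $c'$, using one $\op{add}$ and $|c'-c|$ guesses.

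The macro $\op{forbid}(j)$ fails if the register $z$ satisfies $z\equiv j\pmod 9$, and otherwise leaves it unchanged. It is
\[
\op{mul}(8);\ \op{range}(j+1,j+8);\ \op{div}(9);\ \op{mul}(9);\ \op{range}(-j-8,-j-1);\ \op{div}(8),
\]
where the factors $8$ and $9$ are obtained by repetition. Since $8z\equiv-z\pmod 9$, the division by $9$ can succeed exactly when $z\not\equiv j$. The two ranges add a total between $-7$ and $7$. The last division forces this total to be $0$, which is always achievable.

The macro $\op{append}(d)$, for $d\in\{0,1,2\}$, takes $3z+b$ to $3(3z+bd)+b$ whenever $b\in\{0,1\}$. It performs $\op{mul}(3)$ and $\op{range}(0,3d-2)$, and then forbids every residue except $0$ and $3d+1$. Before this filter the register holds $9z+j$, with $j$ in the following set.
\[
\begin{array}{c|ccc}
 & d=0 & d=1 & d=2\\ \hline
b=0 & \{-2,-1,0\} & \{0,1\} & \{0,\dots,4\}\\
b=1 & \{1,2,3\} & \{3,4\} & \{3,\dots,7\}
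\end{array}
\]
In every case only $j=(3d+1)b$ survives, as required.

Now take the least $K$ with $2^K>A$. Since $3$ is invertible modulo $2^K$, we can compute $\xi_i\in[0,2^K)$ with $\xi_i3^{K(s-i)}\equiv x_i\pmod{2^K}$. Write $\xi_i$ with $K$ ternary digits $d_1,\dots,d_K$, most significant first. For $i=1,\dots,s$ the program performs
\[
\op{mul}(3);\ \op{guess};\ \op{append}(d_1);\ \dots;\ \op{append}(d_K);\ \op{range}(-1,0);\ \op{div}(3).
\]
This takes $z$ to $3^Kz+b_i\xi_i$ for a freely chosen bit $b_i$. Starting from $0$, we reach
\[
z=\sum_i b_i\xi_i3^{K(s-i)}\equiv\sum_i b_ix_i\pmod{2^K}.
\]
Next come $\op{add}(-\tau)$ and $K$ copies of $\op{div}(2)$. These succeed exactly when $\sum_ib_ix_i=\tau$, and they then leave a value in $[0,3^{sK})$. Finally, $2sK$ copies of $\op{range}(-1,0);\op{div}(2)$ reduce this value to $0$.
\end{proof}

\subsection{Chains of Equations}

A \emph{link} consists of integers $a,b\in\{1,2,3\}$, a positive \emph{price} $y$ and an integer constant $c$. It may also be \emph{flagged}. The link can take $z$ to $z'$ if
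\begin{equation}\label{eq:link}
a\mid z,\qquad b\mid z',\qquad z/a+d+z'/b=c,
\end{equation}
where $d\in\{0,1\}$ for a flagged link and $d=0$ otherwise. We represent the register value $v$ by $2v$ and replace each instruction by the links in Table~\ref{tab:links}. The only divisibility conditions that can fail are $3\mid v$ in $\op{div}(3)$ and $2\mid v$ in $\op{div}(2)$. Hence the resulting chain can take $0$ to $0$ exactly when the program can.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Instruction & Links $(a,b,y)$ & Effect\\ \hline
$\op{add}(c)$ & $(2,2,1),\ (2,2,1)$ & $2v\to-2v\to2v+2c$\\
$\op{guess}$ & $(2,2,1)^*,\ (2,2,1)$ & $2v\to-2v-2d\to2v+2d$\\
$\op{mul}(3)$ & $(1,2,\frac12),\ (2,3,\frac32)$ & $2v\to-4v\to6v$\\
$\op{div}(3)$ & $(3,2,\frac32),\ (2,1,\frac12)$ & $2v\to-4v/3\to2v/3$\\
$\op{mul}(2)$ & $(2,3,1),\ (1,2,\frac23),\ (1,1,\frac23),\ (3,2,1)$ & $2v\to-3v\to6v\to-6v\to4v$\\
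$\op{div}(2)$ & $(2,3,1),\ (1,1,\frac23),\ (2,1,\frac23),\ (3,2,1)$ & $2v\to-3v\to3v\to-3v/2\to v$
\end{tabular}
\caption{The star marks a flagged link. The second link of $\op{add}(c)$ has constant $c$, and all other links have constant $0$.}\label{tab:links}
\end{table}

Number the links $1,\dots,L$. Then $L$ is even, and every flagged link has odd index and price $1$. Put $y_0=y_{L+1}=\frac12$ and $b_0=a_{L+1}=1$. The prices have been chosen so that
\begin{equation}\label{eq:price}
\frac{y_k}{b_k}+\frac{y_{k+1}}{a_{k+1}}=1\qquad\text{for }0\le k\le L.
\end{equation}
Within a row of the table this is checked directly. Between rows it holds because every row starts with $y/a=\frac12$ and ends with $y/b=\frac12$.

\subsection{From Chains to Strings}

Let $C=\max_k|c_k|$. Every value reachable from $0$ along the chain has absolute value at most $6^L(C+1)$. Set $T=100L\cdot6^L(C+1)$. We introduce letters $\sigma_0,\dots,\sigma_L$, and let $\rho_k$ be a further new letter if link $k$ is flagged and the empty word otherwise. For $1\le k\le L$ define
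\[
W_k=\sigma_k^{b_k}\,\rho_k\,\sigma_{k-1}^{a_k},\qquad r_k=T/a_k+T/b_k+c_k .
\]
Also let $W_0=\sigma_0$, $W_{L+1}=\sigma_L$ and $r_0=r_{L+1}=T$. Each $W_k$ has length at most $5$. With $R_k=W_k^{r_k}$, the strings and the threshold are
\[
X=R_1R_3\cdots R_{L+1},\qquad Y=R_0\,\rho_1\,R_2\,\rho_3\cdots\rho_{L-1}\,R_L,\qquad \Lambda=\sum_{k=0}^{L+1}y_kr_k .
\]

\begin{lemma}\label{lem:lcs}
$\LCS(X,Y)\le\Lambda$, with equality if and only if the chain can take $0$ to $0$.
\end{lemma}

\begin{proof}
Let $Z$ be a common subsequence with $t_k$ occurrences of $\sigma_k$ and $d_k$ occurrences of $\rho_k$. Then $d_k\le1$, and $d_k=0$ for an unflagged link. Fix $k\in[1,L]$. In the string that does not contain $R_k$, all occurrences of $\sigma_{k-1}$ come first, then $\rho_k$, and then all occurrences of $\sigma_k$. The same is therefore true in $Z$. The word $W_k$ lists these letters in the opposite order, so each copy of $W_k$ supplies only one kind of letter to $Z$. Consequently
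\[
\lceil t_{k-1}/a_k\rceil+d_k+\lceil t_k/b_k\rceil\le r_k .
\]
We also have $t_0\le r_0$ and $t_L\le r_{L+1}$. Multiplying these $L+2$ inequalities by their prices and adding gives $|Z|\le\Lambda$, by~\eqref{eq:price}. Equality requires every inequality to be tight and no rounding to occur. In terms of $z_k=t_k-T$, this says that $z_0=z_L=0$ and that link $k$ takes $z_{k-1}$ to $z_k$.

Conversely, given such values $z_k$ and $d_k$, the numbers $t_k=T+z_k$ are positive. Each $R_k$ with $1\le k\le L$ has exactly enough copies to supply $\sigma_{k-1}^{t_{k-1}}\rho_k^{d_k}\sigma_k^{t_k}$. Hence $\sigma_0^{t_0}\rho_1^{d_1}\sigma_1^{t_1}\cdots\sigma_L^{t_L}$ is a common subsequence of length $\Lambda$.
\end{proof}

\subsection{A Fixed Alphabet}

Rename $\sigma_k$ as the pair $(k\bmod6,\ y_k/b_k)$, and rename each letter $\rho_k$ as $k\bmod6$. There are five possible ratios $y_k/b_k$, so at most $33$ letters remain. Renaming cannot shorten the LCS. The next lemma shows that it does not create false solutions either.

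\begin{lemma}\label{lem:alphabet}
In a common subsequence of the renamed strings of length at least $\Lambda$, every two matched letters were already equal before renaming.
\end{lemma}

\begin{proof}
At most $L$ matches involve a $\rho$. Every other match lies in a block $(R_i,R_j)$ with $i$ odd, $j$ even and $j-i\equiv\pm1\pmod 6$, and these two repeats have only one letter in common. Give each copy of $W_k$ the price $y_k$, so that all copies together cost $\Lambda$.

Suppose a block contains $t$ matches and, say, $j\equiv i+1$. The matches touch at least $t/b_i$ copies of $W_i$ and at least $t/a_j$ copies of $W_j$. Equality of the names gives $y_i/b_i=y_{j-1}/b_{j-1}$, so by~\eqref{eq:price} these copies cost at least $t$. The case $j\equiv i-1$ is symmetric.

The blocks containing such matches form a monotone sequence of length at most $L+1$. In each block, only the first copy touched in $X$ and the first copy touched in $Y$ can have been touched earlier. Prices are at most $\frac32$, so the touched copies cost at least $\Lambda-L-3(L+1)$ in total. Every $R_k$ costs at least $T/2>4L+3$, and so every $R_k$ is touched.

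The sequence of blocks therefore starts at $(i,j)=(1,0)$, and each index grows by $0$ or $2$ per step. Since $j-i$ can never equal $\pm3$, it stays in $\{-1,1\}$. This proves the claim for the letters $\sigma$. Finally, the letter $\rho_k$ of $Y$ lies after a match in $R_{k-1}$ and before a match in $R_{k+1}$. Its partner must lie in $R_{k-2}$, $R_k$ or $R_{k+2}$, and only $R_k$ contains a letter of that name.
\end{proof}

\subsection{From LCS to Edit Distance}\label{sec:padding}

We use a standard padding idea. Obtain $Y'$ from the renamed $Y$ by inserting $\$^6$ before every letter and at the end, where $\$$ is a new letter. The encoding of $Y'$ has width at most $35$. Every letter of $Y'$ that is not matched costs one edit, so
\[
\ED(X,Y')\ge|Y'|-\LCS(X,Y).
\]
If the chain can take $0$ to $0$, the subsequence from Lemma~\ref{lem:lcs} uses a contiguous part of every copy in $X$ and leaves at most three letters of that copy on either side. Thus at most six consecutive letters of $X$ are unmatched. All of them can be paired with dollars, giving an alignment of cost $|Y'|-\Lambda$. Hence $\ED(X,Y')\le|Y'|-\Lambda$ if and only if $\LCS(X,Y)\ge\Lambda$. Together with Lemmas~\ref{lem:program}--\ref{lem:alphabet}, this proves Theorem~\ref{thm:repeats}.

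The hardness claim in Theorem~\ref{thm:algorithm} follows by repetition. We may assume that $\Lambda$ is an integer, since otherwise the answer is no. Concatenate $q$ copies of the instance over disjoint alphabets. This multiplies the LCS by $q$, so the edit distance is $q(|Y'|-\Lambda)$ for a yes-instance and at least $q$ more for a no-instance. There are $\Oh(qL)$ repeats, and a suitable $q=L^{\Oh(1/\epsilon)}$ makes $(m+n)^{1-\epsilon}<q/2$.

\section{Hardness for RLE Strings}

We now return to runs of single letters. Both reductions use gadgets that have two good alignments, far apart from each other, and no good alignment in between.

\subsection{Affine Gaps}\label{sec:affine}

By adding as many zeros as there are items, we may ask for a subset of exactly $k$ of the $s$ items, where $k=s/2$. Let $\gamma=w(\lt a,\lt h)-w(\lt a,\lt g)$, so that $0<\gamma<o$. Put
\[
\beta=k(o+2\gamma)+(s-k)\,2o,\qquad R=\beta+1,\qquad B=A+2s+2\beta+1,\qquad D=2Rs+k(B+2)+\tau,
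\]
and define
\[
Y=\lt g^R\prod_{i=1}^s\bigl(\lt c^R\,\lt g\,\lt h^{B+x_i}\,\lt g\,\lt c^R\,\lt g^R\bigr),\qquad X=\lt a^{|Y|-D}.
\]
Consider an alignment with $u$ unaligned letters of $X$, and hence $D+u$ unaligned letters of $Y$. Measure each substitution cost relative to $w(\lt a,\lt h)$. The cost of the alignment is then the constant $eD+w(\lt a,\lt h)|X|-\gamma\cdot\#\{\lt g\text{ in }Y\}$ plus the \emph{excess}
\begin{equation}\label{eq:excess}
o\cdot\#\{\text{gaps}\}+\gamma\cdot\#\{\text{unaligned }\lt g\}+\kappa\cdot\#\{\text{aligned }\lt c\}+\eta u .
\end{equation}
Here letters are counted in $Y$, and $\kappa=w(\lt a,\lt c)-w(\lt a,\lt h)$ and $\eta=2e-w(\lt a,\lt h)$ are positive integers.

\begin{lemma}\label{lem:affine}
Some alignment has excess at most $\beta$ if and only if some $k$ items sum to $\tau$.
\end{lemma}

\begin{proof}
Call gadget $i$ \emph{taken} if its unaligned letters form the single gap $\lt c^R\lt g\lt h^{B+x_i}\lt g\lt c^R$. Call it \emph{skipped} if they form the two gaps $\lt c^R$. These states have excess $o+2\gamma$ and $2o$ respectively. If the gadgets in a set $I$ of size $k$ are taken and the rest are skipped, then exactly $D$ letters of $Y$ are unaligned if and only if $\sum_{i\in I}x_i=\tau$. This proves one direction.

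Now suppose that the excess is at most $\beta$. Every $\lt c^R$ then has an unaligned letter and every $\lt g^R$ has an aligned one. Cutting at one aligned letter of each $\lt g^R$ gives one piece per gadget, and no gap is cut. There are two cases for a piece.
\begin{itemize}
\item One gap meets both runs $\lt c^R$. Then no $\lt h$ is aligned, and the excess is at least $o+2\gamma$, with equality only if the gadget is taken.
\item No gap meets both. Then the excess is at least $2o$, with equality only if the gadget is skipped. If moreover some $\lt h$ is unaligned, there is a third gap or an unaligned $\lt g$, and the excess is at least $2o+\gamma>o+2\gamma$.
\end{itemize}
So a piece with an unaligned $\lt h$ costs at least $o+2\gamma$, with equality only if it is taken. A piece with an aligned $\lt h$ costs at least $2o$, with equality only if it is skipped.

By~\eqref{eq:excess}, the number of unaligned letters $\lt h$ is $k(B+2)+\tau+\theta$ for some $\theta\in[-\beta,2\beta]$. By the choice of $B$, more than $(k-1)B+A$ letters $\lt h$ are unaligned and more than $(s-k-1)B+A$ are aligned. Hence at least $k$ pieces have an unaligned $\lt h$, and at most $k$ have no aligned $\lt h$. We can therefore choose a set $I$ of $k$ pieces such that every piece in $I$ has an unaligned $\lt h$ and every other piece has an aligned one. The corresponding lower bounds add up to $\beta$, so all are tight. Thus the gadgets in $I$ are taken, the others are skipped, and no other letter is unaligned. This gives $\sum_{i\in I}x_i=\tau$.
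\end{proof}

The strings have $\Oh(s)$ runs and length $\Oh(s^2\tau)$. Theorem~\ref{thm:affine} now follows from Lemma~\ref{lem:affine} and the bound of~\cite{ABHS19}.

\paragraph{A single mismatch cost.}
If $o$ is part of the input, the problem is NP-hard even for binary strings with match cost $0$, mismatch cost $1$ and $e=1$. Take $o=\tau+1$, $\beta=ko+\tau$, $R=\beta+1$, $B=kA+R$ and $D=2kB+2\tau$. Let
\[
Y=\lt a^R\prod_{i=1}^s\bigl(\lt b^B\lt a^{x_i}\lt b^{B+x_i}\lt a^R\bigr),\qquad X=\lt a^{|Y|-D}.
\]
The excess is now $o$ per gap plus $1$ per unaligned $\lt a$ in either string. A solution gives excess $\beta$, by leaving its factors $\lt b^B\lt a^{x_i}\lt b^{B+x_i}$ unaligned. Conversely, excess at most $\beta$ allows at most $k$ gaps, none of which crosses an $\lt a^R$. They must cover at least $D-\beta>(2k-1)B+kA$ letters $\lt b$. So there are exactly $k$ gaps, and each meets both $\lt b$-runs of its own gadget. Let $S$ be the sum of these $k$ items. At most $\tau$ letters $\lt a$ are unaligned, which gives both $S\le\tau$ and $D\le2kB+S+\tau$. Hence $S=\tau$.

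\subsection{Three Strings}

The median distance equals the least cost of an alignment with three rows, where a column costs one less than its number of distinct symbols, counting the blank. Indeed, the median can choose a most frequent symbol in every column~\cite{San75}.

Let $Z=\lt c^T$, where $\lt c$ occurs in neither $X$ nor $Y$. Fix an alignment of $X$ and $Y$ with $\mu$ matches and $\nu$ substitutions. With a blank third row it costs $|X|+|Y|-\mu$. Adding a $\lt c$ to a match or substitution column is free, and adding it anywhere else costs $1$. The median distance is therefore $|X|+|Y|$ minus the largest possible \emph{value}
\[
\min(\mu,\ 2\mu+\nu-T).
\]

Scale the \textsc{Subset Sum} instance so that all $x_i$ and $\tau$ are multiples of an integer $Q$. With $L=22A$, let
\[
X=\prod_{i=1}^s\bigl(\lt a^{x_i}\lt x^{2x_i}\#^L\bigr),\qquad Y=\prod_{i=1}^s\bigl(\lt y^{2x_i}\lt a^{x_i}\#^L\bigr).
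\]
Put $\mu^*=sL+\tau$, $\nu^*=3(A-\tau)$ and $T=\mu^*+\nu^*$.

\begin{lemma}\label{lem:three}
For a yes-instance, some alignment has value $\mu^*$. For a no-instance, every alignment has value at most $\mu^*-Q/3$.
\end{lemma}

\begin{proof}
Given a solution, match all separators $\#^L$, match the runs $\lt a^{x_i}$ of the chosen items, and use $3x_i$ substitutions for each other item. This gives $(\mu,\nu)=(\mu^*,\nu^*)$.

Conversely, take an alignment of value at least $\mu^*-\Delta$, where $0\le\Delta<Q/3$. Then
\begin{equation}\label{eq:value}
\mu\ge\mu^*-\Delta,\qquad 2\mu+\nu\ge2\mu^*+\nu^*-\Delta .
\end{equation}
Adding these shows that the \emph{score} $3\mu+\nu$ is at least $3(sL+A)-2\Delta$.

Let $u$ be the number of letters $\#$ in $X$ that are not in a match; $Y$ has equally many. Columns containing a $\#$ score at most $3(sL-u)+2u=3sL-u$, and the other columns score at most $9A$. So $u\le6A+2\Delta\le7A$. If the $j$th $\#$ of $X$ is matched to the $j'$th $\#$ of $Y$, then $|j-j'|\le u$. Since $L>3u$, the $i$th separators of the two strings share a match for every $i$. Thus every column pairing two letters other than $\#$ lies within one gadget.

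Let gadget $i$ contain $\mu_i$ matches and $\nu_i$ substitutions. If $\mu_i=0$, it scores at most $3x_i$. If $\mu_i>0$, no column pairs $\lt x$ with $\lt y$, because such a column would cross a match. Every substitution then uses an unmatched $\lt a$. So $\nu_i\le2(x_i-\mu_i)$, and the gadget scores at most $3x_i-(x_i-\mu_i)$.

Let $S$ be the sum of the items with $\mu_i>0$. The losses $u$ and $x_i-\mu_i$ add up to $sL+S-\mu\ge0$, and so
\[
3\mu+\nu\le3(sL+A)-(sL+S-\mu).
\]
This gives $sL+S-\mu\le2\Delta$. It also gives $3\mu+\nu\le3\mu^*+\nu^*$, which together with~\eqref{eq:value} implies $|\mu-\mu^*|\le\Delta$. Hence $|S-\tau|\le3\Delta<Q$, and so $S=\tau$.
\end{proof}

If $A_0$ is the sum of the items before scaling, then $N=\Oh(sA_0Q)$. A suitable $Q=(2sA_0)^{\Oh(1/\epsilon)}$ has polynomially many bits and makes $N^{1-\epsilon}<Q/6$. This proves Theorem~\ref{thm:three}.

\section{A Polynomial Time Algorithm with Additive Error}\label{sec:algorithm}

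It remains to give the algorithm of Theorem~\ref{thm:algorithm}. We replace the cost of crossing each block by a convex function of the displacement, and we allow paths to cross borders at real points. This removes the rounding effects used in Section~\ref{sec:repeats}. We then solve the relaxed problem exactly.

\subsection{Relaxing a Block}

Consider a block with words $u$ and $v$. For each displacement, find the cheapest nonempty closed walk in the phase graph that has this displacement and at most $3p^2$ edges. Dynamic programming does this in polynomial time. We obtain at most $q=\Oh(p^4)$ \emph{generators} $(\omega_j,c_j)$, each consisting of a displacement and a cost of magnitude $\Oh(p^2)$. Define
\[
f(\omega)=\min\Bigl\{\sum_j\lambda_jc_j:\ \sum_j\lambda_j\omega_j=\omega,\ \lambda_j\ge0\Bigr\}.
\]
There are generators along both axes, so $f$ is finite exactly on the nonnegative quadrant. It is convex and positively homogeneous. Every closed walk splits into simple cycles, so its cost is at least $f$ of its displacement.

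\begin{lemma}\label{lem:block}
Let $U$ and $V$ be factors of $u^\infty$ and $v^\infty$. Then $f(|U|,|V|)\le d(U,V)+\Oh(p)$. Moreover, $d(U,V)\le f(\omega)+\Oh(p^2)$ for every real $\omega\ge0$ within distance $1$ of $(|U|,|V|)$ in each coordinate.
\end{lemma}

\begin{proof}
Two equally long factors of $u^\infty$ differ by at most $2p$ insertions and deletions, and likewise for $v^\infty$. Cut $u^\infty$ and $v^\infty$ into consecutive factors of lengths $|U|$ and $|V|$. By Observation~\ref{obs:basic}, each pair of factors has distance at most $d(U,V)+\Oh(p)$. Optimal alignments of the first $|u||v|$ pairs concatenate to a closed walk. The first claim follows by homogeneity.

For the second claim, take a basic optimal solution for $f(\omega)$, which uses at most two generators. Repeat the closed walk of each generator $\lfloor\lambda_j\rfloor$ times and concatenate the resulting alignments. The cost is at most $f(\omega)+\Oh(p^2)$. Each of the two aligned strings consists of at most two factors of $u^\infty$ or of $v^\infty$, and its length is within $\Oh(p^2)$ of $|U|$ or $|V|$. So $\Oh(p^2)$ insertions and deletions turn these strings into $U$ and $V$.
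\end{proof}

Write $f_B$ for the function of block $B$. For a staircase $\pi=(B_1,\dots,B_r)$ and a point $Q$ on the output border of $B_r$, let
\[
F_\pi(Q)=\min\sum_{k=1}^rf_{B_k}(P_k-P_{k-1}),
\]
where $P_0=(0,0)$, $P_r=Q$, and each other $P_k$ ranges over the real points of the side $B_k\cap B_{k+1}$. This is finite, because the path may pass through the top left corner of every block. Let $F_B$ be the minimum of $F_\pi$ over the staircases ending in $B$, and let $F^*$ be its value at the final corner of the table.

Cutting an optimal alignment along its staircase and applying the first part of Lemma~\ref{lem:block} gives $F^*\le d(X,Y)+\Oh((m+n)p)$. In the other direction, round every optimal $P_k$ down to integer coordinates. The rounded points stay on their sides and remain monotone, so the second part gives $d(X,Y)\le F^*+\Oh((m+n)p^2)$. It is therefore enough to compute $F^*$.

\subsection{Counting Linear Pieces}

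We first bound the number of pieces for one staircase, and then the number of staircases that matter.

\begin{lemma}\label{lem:one}
If $\pi$ has $r$ blocks, then $F_\pi$ is convex and has at most $rq$ linear pieces on each output side of its last block.
\end{lemma}

\begin{proof}
As the value function of a linear program, $F_\pi$ is convex and piecewise linear. So it suffices to count its slopes, which we do by induction on $r$. Let $S$ be an output side, let $S'=B_{r-1}\cap B_r$, and let $h$ be the function on $S'$ given by the first $r-1$ blocks. For $r=1$, let $S'$ be the origin, so that $h$ has no slopes. With $f=f_{B_r}$ we have $F_\pi(Q)=\min_{P\in S'}(h(P)+f(Q-P))$. By duality,
\[
f(\omega)=\sup_{\zeta\in\Gamma}\langle\zeta,\omega\rangle,\qquad\text{where }\Gamma=\{\zeta:\langle\zeta,\omega_j\rangle\le c_j\text{ for all }j\}.
\]
The polygon $\Gamma$ has at most $q$ vertices, contains no line, and is closed under decreasing either coordinate.

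Take $Q$ in the interior of a linear piece on $S$, and let $P$ be optimal for $Q$. By the optimality conditions for polyhedral functions, some $\zeta\in\Gamma$ satisfies
\[
\langle\zeta,Q-P\rangle=f(Q-P)\qquad\text{and}\qquad h(P')\ge h(P)+\langle\zeta,P'-P\rangle\ \text{ for all }P'\in S'.
\]
Any such $\zeta$ gives $F_\pi(Q')\ge F_\pi(Q)+\langle\zeta,Q'-Q\rangle$ for all $Q'\in S$. So its coordinate along $S$ is the slope of the piece.

Since $Q\ne P$, the first condition confines $\zeta$ to a vertex or an edge of $\Gamma$. The second confines its coordinate along $S'$ to an interval whose finite endpoints are slopes of $h$. Choose an extreme point of the set of valid $\zeta$. It is either a vertex of $\Gamma$, or a point where an edge crosses the line on which that coordinate equals a slope of $h$. Such a line meets $\Gamma$ in a ray, so it has only one crossing point. Hence $F_\pi$ has at most $q$ more slopes than $h$.
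\end{proof}

\begin{lemma}\label{lem:all}
On each output side of $B$, the function $F_B$ has at most $mn(m+n)q$ linear pieces.
\end{lemma}

\begin{proof}
A \emph{state} is a block together with a point on its output border. Order the states on each antidiagonal of blocks from bottom left to top right, first by block and then along the border. A \emph{predecessor} of $(B,Q)$ is a state $(B',P)$, where $B'$ is the left or upper neighbour of $B$ and $P\in B'\cap B$. It is optimal if $F_{B'}(P)+f_B(Q-P)=F_B(Q)$. By compactness, every state outside the first block has a least optimal predecessor.

We claim that this predecessor is a nondecreasing function of the state. For states in different blocks this is clear, because their input borders are ordered in the same way. Within one block, suppose that $Q<Q'$ have least optimal predecessors $P'$ and $P$ respectively, with $P<P'$. The segments $PQ'$ and $P'Q$ meet at some point. Splitting both segments there, and using the homogeneity and subadditivity of $f_B$, gives
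\[
f_B(Q-P)+f_B(Q'-P')\le f_B(Q'-P)+f_B(Q-P').
\]
As $P$ is optimal for $Q'$ and $P'$ is optimal for $Q$, it follows that $P$ is optimal for $Q$ too. This contradicts the choice of $P'$.

Following least optimal predecessors back from $(B,Q)$ produces a staircase $\pi(Q)$ with $F_B(Q)=F_{\pi(Q)}(Q)$. As $Q$ moves along a side, the block of $\pi(Q)$ on each antidiagonal only moves forwards. The side therefore splits into at most $mn$ intervals on which $\pi(Q)$ is constant. Lemma~\ref{lem:one} applies to each of them.
\end{proof}

\subsection{Complexity Analysis}

We process the blocks row by row, storing $F_B$ on each output side as a list of linear pieces. For one piece $h$ of an input side, $\min_P(h(P)+f_B(Q-P))$ is a linear program with two equations, one bounded variable and at most $q$ nonnegative variables. Enumerating its $\Oh(q^2)$ bases gives its value as a function of $Q$. We obtain $F_B$ by taking the lower envelope of these functions and merging collinear pieces.

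By Lemma~\ref{lem:all}, this takes polynomially many arithmetic operations. The numbers also stay short. Every stored piece is part of some $F_\pi$, so its coefficients come from a basic dual solution of a linear program of polynomial size. Since $F_B$ is continuous, every breakpoint is the intersection of two such pieces. Hence $F^*$ is computed exactly in time polynomial in $m$, $n$, $p$ and $\log N$. Together with Section~\ref{sec:padding}, this proves Theorem~\ref{thm:algorithm}.

\end{document}
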